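\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ind}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\bf The Categorical Instrumental Variable Inequalities:\\
A Short Proof of Sharpness and Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterization of categorical
instrumental variable (IV) models due to Song, Guo, Chan and Richardson. The
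proof covers all five of their models and any numbers of levels, and shows that
their inequalities are necessary, sufficient and, after a stated reduction,
non-redundant. It rests on one identity, which writes the slack of an inequality
as a sum of entries in a table of response types by treatments. We apply the
identity to a probability table for necessity, to a least-squares table for
sufficiency, and to an explicit table with a single negative entry for
non-redundancy. No coupling theorem, duality theorem, polytope theory or graph
connectivity is used.
\end{abstract}

\section{Introduction}

This article concerns the inequalities that link potential outcomes to observed
data in an instrumental variable (IV) model with finite state spaces.

An instrument $Z$ for the effect of a treatment $X$ on an outcome $Y$ must meet
two requirements. It may influence $Y$ only by way of $X$ (exclusion), and it
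must be unrelated to whatever confounds $X$ and $Y$ (independence). Even then,
the data usually leave open many joint distributions for the potential outcomes.
\citet{song} described all of them by a minimal list of linear inequalities. Our
purpose is to give a simpler proof of their result.

\subsection{Motivating example: a trial with three treatments}
\label{sec:motivating}

In the Minneapolis experiment of \citet{sherman}, reanalyzed by \citet{song}, a
lottery proposed one of three police responses to a domestic assault. Officers
sometimes chose a different one, and the outcome was whether the suspect offended
again. For this design the list has 26 inequalities in each of the three arms.
Writing $Y=1$ for no further offence, one of them is
\begin{equation}\label{eq:example}
P\bigl(Y(x_1)=Y(x_2)=Y(x_3)=1\bigr)\le P(Y=1\mid Z=z).
\end{equation}
The gap between the two sides is the share of suspects in arm $z$ who did not
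re-offend but would have done so under some other response. This explains why
\eqref{eq:example} holds. We will see that the same reading of the gap explains
why the 78 inequalities are enough, and why none of them can be dropped.

\subsection{Contribution of the paper}

We prove Theorems 1 and 2 and Corollary 2 of \citet{song} from the definitions.
The only fact we use beyond elementary probability and algebra is that a
continuous function on a non-empty compact set has a minimum.
Table~\ref{tab:compare} compares the two proofs.

The largest saving is in non-redundancy. For each inequality in the minimal list,
we write down distributions that violate it and satisfy all the others. Checking
them comes down to the fact that an inclusion between non-empty Cartesian
products holds factor by factor.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs}\label{tab:compare}
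\begin{tabular}{lp{6.3cm}p{5.5cm}}
\toprule
 & \citet{song} & This paper\\
\midrule
Necessity & Nesting of the models, two independence lemmas and three chains of
inequalities & Identity \eqref{eq:slack}, with a table for each of three groups
of models\\[3pt]
Sufficiency & Strassen's theorem (cited), reduction to product sets, gluing of
the arms & Identity \eqref{eq:slack}, one transfer of mass, the same
gluing\\[3pt]
Non-redundancy & Representation theorem for polytopes (cited), a description of
the faces, four lemmas on a bipartite graph, and a three-part case analysis
& Identity \eqref{eq:slack}, one comparison of products, one explicit table\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related prior work}

\citet{balke} obtained sharp bounds on the average treatment effect when all
variables are binary. \citet{richardson} characterized the joint counterfactual
distribution for binary $X$ and $Y$ and categorical $Z$. \citet{beresteanu}
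treated more general state spaces through the theorem of \citet{artstein}, and
\citet{luo} gave graph-based rules for discarding redundant inequalities from
systems of that kind. More recently, \citet{kaido} and \citet{boushehrian} have
studied inequalities that involve the observed distribution alone, which is a
different question from ours.

The closest work is \citet{song}. The theorems below are theirs, and so are
several ideas that we keep. We combine the arms by conditional independence, as
in their Lemma 2, and obtain redundant inequalities by summation, as in their
Example 1. Our necessity proof condenses theirs and does not take the latent
variable to be discrete. Our set $D_V$ is the complement of the edge set in their
Proposition 1, which also compares such sets by inclusion. What we add here is
that the complements split into products, and that a signed table turns the
comparison directly into a counterexample.

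For sufficiency, \citet{song} invoke the finite case of the coupling theorem of
\citet{strassen}. \citet{koperberg} proves that case by an induction on forests
and also from Hall's theorem by rational approximation, and notes the route
through max-flow min-cut. We instead borrow a device from load balancing.
\citet{hajek} showed that an assignment minimizing a strictly convex cost of the
loads never uses a location when a less loaded one is available. Reading a
critical set off the signs of a minimum-norm point is likewise standard in
submodular optimization \citep{fujishige}. We claim no novelty for this device.
It suits the IV problem because the set it produces is already a product.

\subsection{Outline}

Section~\ref{sec:notation} defines the models and Section~\ref{sec:main} states
the results. Sufficiency is proved in Section~\ref{sec:sufficiency} and
non-redundancy in Section~\ref{sec:redundancy}. Section~\ref{sec:revisited}
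returns to the example and Section~\ref{sec:discussion} concludes. Necessity is
proved in Supplement~\ref{sec:necessity}.

\section{Notation, assumptions, and models}\label{sec:notation}

Write $[n]=\{1,\dots,n\}$. Let $Z\in[Q]$, $X\in[K]$ and $Y\in[M]$, where
$Q\ge1$ and $K,M\ge2$, and let every arm $Z=z$ have positive probability.

A \emph{box} is a tuple $V=(V_1,\dots,V_K)$ of subsets of $[M]$. When used as a
set, $V$ means $V_1\times\dots\times V_K$. The box \emph{restricts} coordinate
$i$ if $V_i\ne[M]$. It is \emph{admissible} if every $V_i$ is non-empty and some
coordinate is restricted.

\subsection{Assumptions}

Each subject has potential outcomes $Y(x_i,z)$ for $i\in[K]$ and $z\in[Q]$, where
$x_i$ stands for treatment level $i$. Put $Y(x_i)=Y(x_i,Z)$ and call
\[
A=(A_1,\dots,A_K)=\bigl(Y(x_1),\dots,Y(x_K)\bigr)
\]
the subject's \emph{type}. We assume consistency throughout: $Y=A_X$, and
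$X=X(Z)$ whenever potential treatments $X(z)$ are posited.

\begin{assumption}[Forms of exclusion]\leavevmode
\begin{description}
\item[(E1)] Individual: $Y(x_i,z)=Y(x_i,z')$ almost surely, for all $i,z,z'$.
\item[(E2)] Joint stochastic: the law of $(Y(x_1,z),\dots,Y(x_K,z))$ is the same
for all $z$.
\item[(E3)] Latent stochastic: for each $i$, the law of $Y(x_i,z)$ given a latent
variable $U$ is the same for all $z$.
\end{description}
\end{assumption}

\begin{assumption}[Forms of independence]\leavevmode
\begin{description}
\item[(I1)] Random assignment: $Z\ind\{Y(x_i,z),X(z): i\in[K],\,z\in[Q]\}$.
\item[(I2)] Joint: $Z\ind\{Y(x_i,z): i\in[K],\,z\in[Q]\}$.
\item[(I3)] Single-world: $Z\ind(X(z),Y(x_i,z))$ for each $i,z$.
\item[(I4)] Latent: $U\ind Z$, and $Y(x_i,z)\ind(X,Z)\mid U$ for each $i,z$.
\end{description}
\end{assumption}

The five models of \citet{song} pair these conditions as follows.
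\begin{center}
\begin{tabular}{lccccc}
\toprule
 & $\calm_1$ & $\calm_2$ & $\calm_3$ & $\calm_4$ & $\calm_5$\\
\midrule
Exclusion & E1 & E1 & E2 & E1 & E3\\
Independence & I1 & I2 & I2 & I3 & I4\\
\bottomrule
\end{tabular}
\end{center}
Model $\calm_5$ asks for a single $U$, with an arbitrary state space, that
satisfies both conditions.

\section{Main results}\label{sec:main}

Let $p$ be a probability distribution on $[M]^K$, and let $q_1,\dots,q_Q$ be
probability distributions on $[K]\times[M]$. We call $(p,q_1,\dots,q_Q)$
\emph{compatible} with a model if some distribution $P$ in that model has
\[
P(A=a)=p(a),\qquad P(X=i,Y=y\mid Z=z)=q_z(i,y)\qquad\text{for all }a,i,y,z.
\]
We abbreviate $\sum_{y\in V_i}q_z(i,y)$ to $q_z(i,V_i)$.

\begin{theorem}[\citealp{song}]\label{thm:main}
For each of the models $\calm_1,\dots,\calm_5$, the distributions
$(p,q_1,\dots,q_Q)$ are compatible with the model if and only if
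\begin{equation}\label{eq:main}
p(V)\le\sum_{i=1}^K q_z(i,V_i)
\end{equation}
for every admissible box $V$ and every $z\in[Q]$.
\end{theorem}

There are $(2^M-1)^K-1$ admissible boxes. For any other box, \eqref{eq:main}
holds automatically, because either the left side is $0$ or both sides are $1$.

Call an admissible box \emph{essential} if it restricts at least two coordinates,
or if it restricts just one coordinate $k$ and $|V_k|=M-1$.

\begin{theorem}[\citealp{song}]\label{thm:minimal}
The inequalities \eqref{eq:main} for essential boxes imply all the others. None
of them is redundant: for every essential $V$ and every $z$, there are
probability distributions $(p,q_1,\dots,q_Q)$ for which \eqref{eq:main} fails at
$(V,z)$ and nowhere else.
\end{theorem}

An admissible box that is not essential is specified by a coordinate $k$ and a
set $V_k$ with $1\le|V_k|\le M-2$. There are $K(2^M-M-2)$ such choices, which
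gives the following count.

\begin{corollary}\label{cor:count}
Each of the five models is characterized by
$Q\{(2^M-1)^K-K(2^M-M-2)-1\}$ non-redundant inequalities.
\end{corollary}

\section{Least squares and proof of sufficiency}\label{sec:sufficiency}

We begin with the identity on which all of the proofs rest.

\begin{definition}[Table]
A \emph{table} is a real function $\pi(a,i)$ of a type $a\in[M]^K$ and a
treatment $i\in[K]$. Negative entries are allowed. We write $\pi(D)$ for the sum
of the entries over a set $D$. The \emph{margins} of $\pi$ are
\[
p_\pi(a)=\sum_{i=1}^K\pi(a,i),\qquad q_\pi(i,y)=\sum_{a:\,a_i=y}\pi(a,i).
\]
\end{definition}

For a box $V$, let
\[
D_V=\{(a,i): a_i\in V_i,\ a\notin V\}.
\]
The pairs $(a,i)$ with $a_i\in V_i$ consist of those with $a\in V$ and those in
$D_V$. Hence, for every table and every box,
\begin{equation}\label{eq:slack}
\sum_{i=1}^K q_\pi(i,V_i)-p_\pi(V)=\pi(D_V).
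\end{equation}
In particular, the margins of a non-negative table satisfy \eqref{eq:main}. The
converse also holds.

\begin{lemma}\label{lem:table}
If probability distributions $p$ and $q$ satisfy $p(V)\le\sum_i q(i,V_i)$ for
every box $V$, then they are the margins of a non-negative table.
\end{lemma}

\begin{proof}
The non-negative tables with $p_\pi=p$ form a non-empty compact set. Choose one
that minimizes $\sum_{i,y}e(i,y)^2$, where $e=q_\pi-q$, and let
\[
V_i=\{y: e(i,y)>0\},\qquad i\in[K].
\]
Suppose that $\pi(a,i)>0$ for some $(a,i)\in D_V$. As $a\notin V$, there is a $j$
with $a_j\notin V_j$, so $e(i,a_i)>0\ge e(j,a_j)$. Moving mass $t$ from $(a,i)$
to $(a,j)$ preserves $p_\pi$ and changes the objective by
\[
-2t\{e(i,a_i)-e(j,a_j)\}+2t^2.
\]
This is negative for small $t>0$, contradicting minimality. Thus $\pi(D_V)=0$,
and \eqref{eq:slack} gives
\[
\sum_{i=1}^K\sum_{y\in V_i}e(i,y)=p(V)-\sum_{i=1}^K q(i,V_i)\le0.
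\]
The left side is the sum of the positive entries of $e$, so there are none.
Since the entries of $e$ add up to zero, $e=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
For each $z$, Lemma~\ref{lem:table} gives a non-negative table $\pi_z$ with
margins $p$ and $q_z$. Draw $A$ from $p$. Given $A=a$, draw $X(1),\dots,X(Q)$
independently, with $X(z)=i$ having probability $\pi_z(a,i)/p(a)$. Draw $Z$
independently of all these variables, from any positive distribution on $[Q]$.
Set
\[
Y(x_i,z)=A_i,\qquad X=X(Z),\qquad Y=A_X,\qquad U=A.
\]
Conditions (E1)--(E3) hold because $Y(x_i,z)$ does not involve $z$. Conditions
(I1)--(I3) and $U\ind Z$ hold by the choice of $Z$, and the rest of (I4) holds
because $Y(x_i,z)$ is a function of $U$. The construction therefore lies in all
five models. Finally,
\[
P(X=i,Y=y\mid Z=z)=P(X(z)=i,A_i=y)=q_{\pi_z}(i,y)=q_z(i,y).\qedhere
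\]
\end{proof}

\section{Signed tables and proof of non-redundancy}\label{sec:redundancy}

By \eqref{eq:slack}, to violate only the inequality for $V$ we need a table whose
sum is negative on $D_V$ and non-negative on every other $D_W$. The next lemma
makes room for such a table.

\begin{lemma}\label{lem:product}
Let $W$ be admissible. Then $D_W\ne\emptyset$. If moreover $D_W\subseteq D_V$ for
an essential box $V$, then $W=V$.
\end{lemma}

\begin{proof}
Fix $i$ and list coordinate $i$ first. Then
\[
\{a:(a,i)\in D_W\}=W_i\times\Bigl([M]^{K-1}\setminus\prod_{j\ne i}W_j\Bigr),
\]
and likewise for $V$. This set is non-empty whenever $W$ restricts a coordinate
other than $i$. Such an $i$ exists because $K\ge2$, so $D_W\ne\emptyset$.

Now let $D_W\subseteq D_V$. An inclusion between non-empty products holds factor
by factor. For each such $i$ we therefore have $W_i\subseteq V_i$ and
$\prod_{j\ne i}V_j\subseteq\prod_{j\ne i}W_j$. As the $V_j$ are non-empty, this
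says that
\begin{equation}\label{eq:factors}
W_i\subseteq V_i\qquad\text{and}\qquad V_j\subseteq W_j\quad\text{for all }j\ne i.
\end{equation}
If $W$ restricts at least two coordinates, then \eqref{eq:factors} holds for
every $i$, so $W=V$. If $W$ restricts only $k$, then \eqref{eq:factors} holds for
every $i\ne k$. It gives $V_i=W_i=[M]$ for $i\ne k$, and
$V_k\subseteq W_k\ne[M]$. Since $V$ is essential, $|V_k|=M-1$, and again $W=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Suppose first that $V$ restricts only coordinate $k$. Subtracting both sides of
\eqref{eq:main} from $1$ turns it into
\[
\sum_{m\notin V_k}q_z(k,m)\le\sum_{m\notin V_k}p(\{a:a_k=m\}).
\]
This is the sum over $m\notin V_k$ of the inequalities, written in the same form,
for the essential boxes that omit only the value $m$ in coordinate $k$. Hence the
essential inequalities imply the rest.

Now fix an essential box $V$ and an arm $z$. Pick any $d\in D_V$ and define
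\begin{equation}\label{eq:witness}
\pi(a,i)=
\begin{cases}
\phantom{-}1, & (a,i)\notin D_V,\\
-1, & (a,i)=d,\\
\phantom{-}0, & \text{otherwise}.
\end{cases}
\end{equation}
Then $\pi(D_V)=-1$, whereas $\pi(D)\ge0$ for every set $D$ that contains a pair
outside $D_V$. We use this three times.
\begin{enumerate}
\item $p_\pi(a)\ge0$ for every $a$. If $a\in V$, every pair $(a,i)$ is outside
$D_V$. Otherwise take $i$ with $a_i\notin V_i$.
\item $q_\pi(i,y)\ge0$ for every $(i,y)$. Take $a$ with $a_i=y$ and $a_j\in V_j$
for all $j\ne i$. Either $a\in V$ or $a_i\notin V_i$, so $(a,i)\notin D_V$.
\item $\pi(D_W)\ge0$ for every admissible $W\ne V$, by Lemma~\ref{lem:product}.
\end{enumerate}
Every type has a pair outside $D_V$, so the total $N$ of the table is at least
$M^K-1>0$. Hence $p=p_\pi/N$ and $q_z=q_\pi/N$ are probability distributions. By
\eqref{eq:slack}, they violate \eqref{eq:main} for $V$ and for no other box.

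For each arm $z'\ne z$, let $q_{z'}$ be the second margin of the table
$p(a)\one\{i=1\}$. This table is non-negative and has first margin $p$, so every
inequality in arm $z'$ holds.
\end{proof}

\begin{remark}[Facets]
It follows that each essential inequality defines a facet of the polytope of
compatible distributions. The uniform table, used in every arm, has positive
margins and makes \eqref{eq:main} strict for all admissible boxes. Join this
point to the counterexample for $(V,z)$. The segment crosses the hyperplane for
$(V,z)$ at a point where all probabilities are positive and all the other
inequalities are strict.
\end{remark}

\section{Motivating example revisited}\label{sec:revisited}

Inequality \eqref{eq:example} has $K=3$, $M=2$ and $V=(\{1\},\{1\},\{1\})$. Here
$D_V$ contains 9 of the 24 pairs, so $N=14$. Taking $d=((1,1,2),1)$ in
\eqref{eq:witness} gives
\[
\begin{array}{c|cccccccc}
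a & 111 & 112 & 121 & 211 & 122 & 212 & 221 & 222\\ \hline
14\,p(a) & 3 & 0 & 1 & 1 & 2 & 2 & 2 & 3
\end{array}
\]
and
\[
\begin{array}{c|ccc}
14\,q_z(i,y) & i=1 & i=2 & i=3\\ \hline
y=1 & 0 & 1 & 1\\
y=2 & 4 & 4 & 4
\end{array}
\]
In this hypothetical population, three suspects in fourteen would not re-offend
under any response, yet only two in fourteen are seen not to re-offend in arm
$z$. Thus \eqref{eq:example} fails. If everyone in the other two arms receives
treatment 1, the remaining 77 inequalities all hold.

\section{Conclusion and discussion}\label{sec:discussion}

The slack in the inequality for a box $V$ is the mass of $D_V$. Necessity holds
because this mass is non-negative. Sufficiency holds because a best-fitting table
puts no mass on $D_V$ when $V$ records the cells that it overfills.
Non-redundancy holds because, for essential $V$, the set $D_V$ contains no $D_W$
with $W\ne V$ admissible. The sharp bounds, falsification criterion and
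confidence intervals of \citet{song} use the IV assumptions only through
Theorems~\ref{thm:main} and~\ref{thm:minimal}, so they can be based on the
present proof without change.

\bigskip
\begin{center}{\Large\bfseries Supplementary Material}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Proof of necessity for Theorem~\ref{thm:main}}\label{sec:necessity}

\begin{proof}
Let $P$ belong to one of the models, and fix $z$. By \eqref{eq:slack}, it is
enough to exhibit a non-negative table with margins $p$ and $q_z$.

\emph{Models $\calm_1$, $\calm_2$ and $\calm_3$.} All three satisfy (I2) and
(E2). By (I2), the law of $A$ given $Z=z$ is the unconditional law of
$(Y(x_1,z),\dots,Y(x_K,z))$. By (E2) this law is the same in every arm, so it
equals $p$. Since $Y=A_X$, the table $\pi(a,i)=P(A=a,X=i\mid Z=z)$ has the
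required margins.

\emph{Model $\calm_4$.} Take $\pi(a,i)=P(A=a,X(z)=i)$, so that $p_\pi=p$. By (E1),
and then by (I3) and consistency,
\[
q_\pi(i,y)=P\bigl(X(z)=i,\,Y(x_i,z)=y\bigr)=q_z(i,y).
\]

\emph{Model $\calm_5$.} Put $w_i=P(X=i,Z=z\mid U)/P(Z=z)$ and take
$\pi(a,i)=E[w_i\one\{A=a\}]$. Since $U\ind Z$, we have $\sum_iw_i=1$ almost
surely, so $p_\pi=p$. Fix $i$ and $y$. By (E3), $g=P(Y(x_i,z')=y\mid U)$ does not
depend on $z'$, and (I4) gives
\[
P(A_i=y\mid U)=\sum_{z'}P\bigl(Y(x_i,z')=y,\,Z=z'\mid U\bigr)
=\sum_{z'}g\,P(Z=z'\mid U)=g.
\]
As $w_i$ is a function of $U$, a second use of (I4) yields
\[
q_\pi(i,y)=E[w_i\,g]
=\frac{P\bigl(X=i,\,Z=z,\,Y(x_i,z)=y\bigr)}{P(Z=z)}=q_z(i,y).\qedhere
\]
\end{proof}

\end{document}
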